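\documentclass[a4paper,12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ram}{\operatorname{Ram}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Nrd}{\operatorname{Nrd}}
\newcommand{\Idl}{\operatorname{Idl}}
\newcommand{\PIdl}{\operatorname{PIdl}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\IB}{\mathcal{I}^+_B(R)}

\title{Vertex-transitive quaternionic lattices\\ without strong approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

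\begin{abstract}
Let $O$ be a maximal order in a definite quaternion algebra over a global field.
J.~Vast has determined the places at which all neighbours of $O$ are isomorphic to $O$, provided that one such place exists, and with them the products of trees on which the associated arithmetic lattices are vertex-transitive.
His proof rests on the strong approximation theorem.
We replace that theorem by a short pigeonhole argument on a tree, valid in every characteristic.
We also give direct proofs of his transitivity criteria and of his presentation of the lattices.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Review of known results}

A definite quaternion algebra gives rise to arithmetic groups acting on products of Bruhat--Tits trees, and some of these actions have a single orbit of vertices.
For the Hamilton quaternions, examples were given by A.~Lubotzky \cite[Section~7.4]{Lub} for one tree, by S.~Mozes \cite{Moz} and D.~Rattaggi \cite{Rat} for two trees, and by N.~Rungtanapirom, J.~Stix and A.~Vdovina \cite{RSV} for any number of trees.
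All of them come from class number one.

J.~Vast \cite{Vast} showed that transitivity is governed by a set of places $V^K(O)$ attached to a maximal order $O$, and he computed this set whenever it is non-empty.
The hard step of the computation is a citation of Eichler's theorem on principal ideals \cite[Chap.~III, Th\'eor\`eme~5.7]{Vig}, a consequence of strong approximation for $\SL_1(B)$.
One can also obtain the result from the connectedness of the neighbour graph of a spinor genus, which goes back to M.~Kneser.
See \cite{VoiK} for a survey, and L.~Arenas-Carmona \cite[Theorem~1]{AC} for a version for maximal orders over function fields.
That route uses strong approximation too, as does every earlier proof that we know.

The usual proof of strong approximation for $\SL_1(B)$ (see \cite[Chap.~III, \S4]{Vig} or \cite[Chapter~28]{Voi}) has several stages.
One chooses a trace by additive approximation, realises it in $B$ by the local-global principle for quadratic subfields, and moves the resulting element into position by local conjugacy and ad\`elic compactness.

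The argument closest to ours comes from the theory of tree lattices.
In \cite[proofs of Proposition~2.2 and Lemma~2.4]{BM}, M.~Burger and S.~Mozes study groups containing a cocompact lattice in a product of two trees.
They take elements that fix a large ball in one factor, go to the boundary of their fixed set in the other factor, and use cocompactness to control the conjugates.
Lemma~\ref{lem:key} below is an adaptation of this device.

\subsection{Main results and content of the paper}

Let $K$ be a global field, with set of places $V^K$.
For a number field, $V^K_\infty$ denotes the set of Archimedean places; for a function field, it consists of one chosen place.
Let $R$ be the ring of elements integral at all places of $V^K_f=V^K\setminus V^K_\infty$.
We identify $v\in V^K_f$ with its prime ideal $\fp_v$ and with its normalised valuation.
Let $B$ be a quaternion algebra over $K$ whose set $\Ram(B)$ of ramified places contains $V^K_\infty$, and fix a maximal $R$-order $O$ in $B$.
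Put
\[
\Sigma=V^K\setminus\Ram(B),\qquad
V^K(O)=\{v\in\Sigma \mid \text{every $v$-neighbour of $O$ is isomorphic to $O$}\}.
\]
Let $\IB$ be the group of fractional $R$-ideals generated by the principal ideals with a totally positive generator, the finite ramified primes, and the squares of the primes in $\Sigma$.
(In a function field, every non-zero element counts as totally positive.)
Our main purpose is to give a simpler proof of the following result.

\begin{theoremA}[{\cite[Theorem~3.5]{Vast}}]
If $V^K(O)\neq\emptyset$, then $V^K(O)=\Sigma\cap\IB$.
\end{theoremA}

For a finite set of places $S\supseteq V^K_\infty$, let $\Gamma_O(S)\leqslant B^\times/K^\times$ be the group of classes of those $\alpha\in B^\times$ that lie in $K_v^\times O_v^\times$ for every $v\notin S$.

\begin{theoremB}[{\cite[Lemma~3.10, Corollary~3.14]{Vast}}]
Let $S\supseteq\Ram(B)$.
The action of $\Gamma_O(S)$ on $\prod_{v\in S\cap\Sigma}\cT_v$ is vertex-transitive exactly when $S\cap\Sigma\subseteq V^K(O)$.
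In that case every vertex stabiliser is a conjugate of $\Gamma_O(\Ram(B))$.
\end{theoremB}

The idea behind Theorem~A is the following.
Once one of the trees is forgotten, stabilisers become infinite, so some non-trivial element fixes a vertex of a second tree and a large ball in the remaining ones.
This element moves some vertex of the second tree by exactly two steps.
If the ball is large enough, its conjugates perform every two-step move.
Only the parities of the distances then matter, and these are read off from reduced norms.

The proof uses no ad\`eles, no ideal theory of $O$, no quadratic subfields, and neither strong approximation nor Eichler's theorem.
Besides the description of maximal orders by trees, it quotes two classical facts: the finiteness of the type number and the Hasse--Schilling norm theorem.
Both come before strong approximation in the standard development, and the second serves only to translate ``reduced norm'' into ``totally positive''.

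Section~\ref{sec:prelim} recalls these facts.
Theorem~A is proved in Sections~\ref{sec:key} and~\ref{sec:VKO}.
The rest of the paper treats the other general theorems of \cite{Vast} and is not needed for Theorem~A.
Section~\ref{sec:lattice} proves Theorem~B and its extension to arbitrary $S$, and Section~\ref{sec:pres} proves the presentation theorem.

\section{Preliminaries}\label{sec:prelim}

We write $G=B^\times/K^\times$. It acts on orders by conjugation.

\subsection{Bruhat--Tits trees}\label{sec:trees}

Let $v\in\Sigma$, so that $B_v\simeq M_2(K_v)$, and let $n_v$ be the size of the residue field.
The maximal orders of $B_v$ are the vertices of an $(n_v+1)$-regular tree $\cT_v$, with distance $d_v$.
The group $\PGL_2(K_v)$ acts faithfully on $\cT_v$, and hence so does its subgroup $G$.
The stabiliser of $O_v$ in $B_v^\times$ is the open subgroup $K_v^\times O_v^\times$.
See \cite[Chap.~II, \S1]{Ser} or \cite[Section~23.5]{Voi}.

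Vertices can also be viewed as homothety classes of lattices in $K_v^2$.
Any two lattices have bases of the form $(e_1,e_2)$ and $(\pi^ke_1,\pi^le_2)$, where $\pi$ is a uniformiser, and their classes are at distance $|k-l|$.
This has two consequences. First,
\begin{equation}\label{eq:parity}
d_v(x,\alpha\cdot x)\equiv v(\Nrd\alpha)\pmod 2
\qquad(x\in\cT_v,\ \alpha\in B_v^\times).
\end{equation}
Second, $B_v^\times$ is transitive on the ordered pairs of vertices at distance $2$.
\emph{The group $G$ is transitive on these pairs as well}, because their stabilisers are open and $B^\times$ is dense in $B_v^\times$.
(The latter holds since $K$ is dense in $K_v$ and $B_v^\times$ is open in $B_v$.)

\subsection{Maximal orders as vertices}\label{sec:orders}

At a finite ramified place, the only maximal order of $B_v$ is $\{\alpha\mid v(\Nrd\alpha)\geq0\}$ \cite[Chap.~II, \S1]{Vig}.
By the local-global correspondence \cite[Theorem~9.4.9]{Voi}, the set $X$ of maximal orders of $B$ is therefore the vertex set of the restricted product
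\[
\sideset{}{'}\prod_{v\in\Sigma}\cT_v,
\]
in which almost every coordinate equals $O_v$. The group $G$ acts coordinatewise.
Two orders are \textbf{$v$-neighbours} if they are adjacent in $\cT_v$ and agree at all other places.
For a finite set $T\subseteq\Sigma$, let $X_T$ be the set of orders that agree with $O$ outside $T$.
It is the vertex set of the connected graph $\prod_{v\in T}\cT_v$.

\subsection{Types and reduced norms}

By the Skolem--Noether theorem, the isomorphism classes of maximal orders, or \textbf{types}, are the $G$-orbits in $X$.
The two global facts that we use are these.
\begin{enumerate}
\item[(F)] There are finitely many types \cite[Chap.~III, Corollaire~5.5]{Vig}.
\item[(N)] $\Nrd(B^\times)$ is the group of totally positive elements of $K^\times$ \cite[Chap.~III, Th\'eor\`eme~4.1]{Vig}, \cite[Main Theorem~14.7.4]{Voi}.
\end{enumerate}
By (N) and the definition of $\IB$, a fractional ideal $\mathfrak a$ satisfies
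\begin{equation}\label{eq:IB}
\mathfrak a\in\IB
\iff
\text{some $\alpha\in B^\times$ has $v(\Nrd\alpha)\equiv v(\mathfrak a)\!\!\pmod 2$ for all $v\in\Sigma$.}
\end{equation}

\section{Transitive quaternionic lattices}

\subsection{Two-step moves}\label{sec:key}

We identify a tree with its set of vertices.

\begin{lemma}\label{lem:key}
Let a group $G$ act faithfully on a locally finite tree $\cT$, and by isometries on a metric space $Y$ whose balls are finite.
Assume that
\begin{enumerate}
\item[(i)] $G$ is transitive on the ordered pairs of vertices of $\cT$ at distance $2$;
\item[(ii)] $G$ has finitely many orbits on $\cT\times Y$;
\item[(iii)] some point of $\cT\times Y$ has an infinite stabiliser.
\end{enumerate}
Then $(a,y)$ and $(b,y)$ lie in the same orbit whenever $d(a,b)=2$ and $y\in Y$.
\end{lemma}

\begin{proof}
Consider the triples $(a,b,y)$ with $d(a,b)=2$, and call such a triple \emph{good} if the conclusion holds for it.
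Being good is $G$-invariant.
By (ii) and local finiteness, the triples form finitely many orbits.
By (i), these have representatives $(a_0,b_0,y_1),\dots,(a_0,b_0,y_m)$.
Let $r$ be the diameter of $\{y_1,\dots,y_m\}$.

Let $(u,y)$ have an infinite stabiliser.
This stabiliser permutes the finite closed ball of radius $r$ about $y$, so it contains some $g\neq1$ fixing that ball pointwise.
Among the vertices of $\cT$ moved by $g$, let $a$ be one nearest to $u$.
The neighbour of $a$ in the direction of $u$ is fixed, so $d(a,ga)=2$.
For every $y'$ in the ball we have $g(a,y')=(ga,y')$, so $(a,ga,y')$ is good.

Now write $(a,ga,y)=h(a_0,b_0,y_i)$ with $h\in G$.
For every $j$,
\[
h(a_0,b_0,y_j)=(a,ga,hy_j)
\qquad\text{and}\qquad
d(hy_j,y)=d(y_j,y_i)\leq r.
\]
Hence all the representatives are good.
\end{proof}

We return to $G=B^\times/K^\times$.
The next statement is the one usually derived from strong approximation.

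\begin{proposition}\label{prop:even}
Let $p\in\Sigma$, and let $O_1,O_2\in X$ be at even distance in $\cT_v$ for every $v\in\Sigma\setminus\{p\}$.
Then some conjugate of $O_2$ agrees with $O_1$ outside $p$.
\end{proposition}

\begin{proof}
We must show that $O_1$ and $O_2$ lie in the same $G$-orbit once the coordinate at $p$ is forgotten.
We can pass from one to the other by finitely many moves of length $2$, each in a single tree $\cT_q$ with $q\neq p$.
So it suffices to apply Lemma~\ref{lem:key} to
\[
\cT=\cT_q,\qquad
Y=\sideset{}{'}\prod_{v\in\Sigma\setminus\{p,q\}}\cT_v,\qquad
d(y,y')=\sum_v n_v\,d_v(y_v,y'_v).
\]
Balls in $Y$ are finite, since only finitely many places have $n_v$ below a given bound.
Faithfulness and (i) were noted in Section~\ref{sec:trees}.
As $X=\cT_p\times\cT\times Y$, condition (ii) follows from (F).
Finally, for any $(u,y)$, the infinite set $\cT_p\times\{(u,y)\}$ contains infinitely many orders of one type, again by (F).
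The elements of $G$ that carry one of these orders to the others all fix $(u,y)$, which gives (iii).
\end{proof}

\subsection{The set \texorpdfstring{$V^K(O)$}{VK(O)}}\label{sec:VKO}

\begin{lemma}\label{lem:conn}
Let $H\leqslant G$ and let $T\subseteq\Sigma$ be finite.
If the orbit $H\cdot O$ contains the $v$-neighbours of $O$ for all $v\in T$, then it contains $X_T$.
\end{lemma}

\begin{proof}
Translating by $H$, we see that the orbit contains the $v$-neighbours of each of its points for all $v\in T$.
The graph on $X_T$ is connected.
\end{proof}

For $O'\in X$, put $\delta(O')=\prod_{v\in\Sigma}\fp_v^{\,d_v(O,O')}$.
Every $v$-neighbour of $O$ has $\delta(O')=\fp_v$, so Theorem~A is a special case of the following.

\begin{theorem}\label{thm:main}
Assume that $V^K(O)\neq\emptyset$.
A maximal order $O'$ has the type of $O$ if and only if $\delta(O')\in\IB$.
\end{theorem}

\begin{proof}
Trees are bipartite, so \eqref{eq:parity} gives
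\[
d_v(O,\alpha\cdot O')\equiv d_v(O,O')+v(\Nrd\alpha)\pmod 2
\qquad(\alpha\in B^\times,\ v\in\Sigma).
\]
By \eqref{eq:IB}, the condition $\delta(O')\in\IB$ therefore says that some conjugate of $O'$ is at even distance from $O$ in every tree.
This certainly holds if $O'$ is conjugate to $O$.

Conversely, suppose that it holds, and pick $p\in V^K(O)$.
By Proposition~\ref{prop:even}, some conjugate of $O'$ lies in $X_{\{p\}}$.
By Lemma~\ref{lem:conn} with $H=G$, every order in $X_{\{p\}}$ has the type of $O$.
\end{proof}

\subsection{The lattice \texorpdfstring{$\Gamma_O(S)$}{GammaO(S)}}\label{sec:lattice}

Let $S\supseteq V^K_\infty$ be a finite set of places, and put
\[
S_0=S\cap\Ram(B),\qquad T=S\cap\Sigma,\qquad D=\Ram(B)\setminus S.
\]
For $v\in\Sigma$, the condition $\alpha\in K_v^\times O_v^\times$ means that $\alpha$ fixes the vertex $O_v$.
For $v\in D$, it means that $v(\Nrd\alpha)$ is even, by Section~\ref{sec:orders}.
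So the class $[\alpha]$ of $\alpha\in B^\times$ satisfies
\begin{equation}\label{eq:Gamma}
[\alpha]\in\Gamma_O(S)
\iff
\alpha\cdot O\in X_T\ \text{ and }\ v(\Nrd\alpha)\text{ is even for all }v\in D.
\end{equation}
The group $\Gamma_O(S)$ acts on $X_T$.
Comparing \eqref{eq:Gamma} for $S$ and for $S_0$ shows that the stabiliser of $O$ is $\Gamma_O(S_0)$.

\begin{proof}[Proof of Theorem~B]
Here $D=\emptyset$, so by \eqref{eq:Gamma} the orbit of $O$ under $\Gamma_O(S)$ is $X_T\cap G\cdot O$.
By Lemma~\ref{lem:conn}, this is all of $X_T$ exactly when $T\subseteq V^K(O)$.
The stabiliser of $O$ is $\Gamma_O(S_0)=\Gamma_O(\Ram(B))$.
\end{proof}

When $D\neq\emptyset$, Vast's criterion is stated in terms of ideals, so we recall the standard facts needed to read it \cite[Section~18.3, Lemma~26.4.1]{Voi}.
For $v\in\Sigma$, taking left orders is a bijection from the integral right $O$-ideals of reduced norm $\fp_v$ to the $v$-neighbours of $O$.
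The group $\Idl(O)$ of fractional two-sided ideals is free abelian on primes $P_v$, $v\in V^K_f$.
One has $P_v=\fp_vO$ for $v\in\Sigma$, while $P_v^2=\fp_vO$ and $\Nrd P_v=\fp_v$ for ramified $v$.
Let $E\leqslant\Idl(O)$ be generated by the fractional ideals of $R$ and the $P_v$ with $v\in S_0\cap V^K_f$. Then
\[
E=\{J\in\Idl(O)\mid v(\Nrd J)\text{ is even for all }v\in D\}.
\]

Let $\PIdl(O)$ be the group of ideals $\nu O$ with $\nu\in B^\times$ normalising $O$.
Suppose that the left order $O'$ of a right $O$-ideal $I$ has the type of $O$.
The elements $\alpha$ with $\alpha\cdot O=O'$ form a coset of the normaliser of $O$.
As $\alpha$ runs through this coset, $\alpha^{-1}I$ runs through one full class $\psi(I)\in\Idl(O)/\PIdl(O)$.
For $T\subseteq V^K(O)$, let $\mathcal G(O,T)$ be the group generated by the classes $\psi(I)$, where $I$ is integral of reduced norm $\fp_v$ for some $v\in T$.

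\begin{theorem}[{\cite[Theorem~3.12]{Vast}}]
The group $\Gamma_O(S)$ is transitive on $X_T$ if and only if $T\subseteq V^K(O)$ and $\mathcal G(O,T)$ lies in the image of $E$ in $\Idl(O)/\PIdl(O)$.
\end{theorem}

\begin{proof}
The first condition is clearly necessary, so assume it.
Let $I$ be integral of reduced norm $\fp_v$ with $v\in T$, let $O'$ be its left order, and let $\alpha\cdot O=O'$.
Since $\Nrd I$ is prime to $D$, \eqref{eq:Gamma} shows that $[\alpha]\in\Gamma_O(S)$ if and only if $\alpha^{-1}I\in E$.
Thus $O'$ lies in $\Gamma_O(S)\cdot O$ if and only if the class $\psi(I)$ meets $E$.
Now apply Lemma~\ref{lem:conn}.
\end{proof}

\section{Group presentations}\label{sec:pres}

Vast deduces a presentation of any vertex-transitive lattice from a topological theorem of A.~M.~Macbeath \cite{Mac}; see \cite{Chin} for a closely related algorithm.
The familiar normal form argument for groups acting on trees (cf.\ \cite[Chap.~I]{Ser}) gives it directly.

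Let $\cT_1,\dots,\cT_n$ be locally finite trees.
Let $\Gamma\leqslant\prod_i\Aut(\cT_i)$ be transitive on the vertices of their product, and suppose that the stabiliser $\Gamma_0$ of a vertex $x=(x_i)$ is finite.
Choose a finite presentation $\langle A_0\mid\mathcal R_0\rangle$ of $\Gamma_0$.
For $1\leq i\leq n$, form a set $A_i\subseteq\Gamma$ by choosing, for each neighbour of $x$ in direction $i$, one element that carries $x$ to it.
The elements of $A_i$ fix $x_k$ for all $k\neq i$.

Given $a_0\in A_0$, $a\in A_i$ and $b\in A_j$ with $i,j\geq1$, each of the equations
\[
\text{(R1)}\quad a_0a=a'\gamma,\qquad\quad
\text{(R2)}\quad ab=b'a'\gamma\quad(i>j),\qquad\quad
\text{(R3)}\quad aa'=\gamma
\]
has a unique solution with $a'\in A_i$, $b'\in A_j$ and $\gamma\in\Gamma_0$.
Indeed, (R1) is solved by $a'x_i=a_0ax_i$, (R2) by $b'x_j=abx_j$ and $a'x_i=b'^{-1}ax_i$, and (R3) by $a'x_i=a^{-1}x_i$.
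We regard these equations as relations by writing each $\gamma$ as a word in $A_0$.

\begin{theorem}[{\cite[Theorem~4.10]{Vast}}]
The generators $A_0\sqcup\dots\sqcup A_n$ and the relations $\mathcal R_0$, \textup{(R1)}, \textup{(R2)}, \textup{(R3)} form a presentation of $\Gamma$.
\end{theorem}

\begin{proof}
Let $P$ be the group so presented.
The image of the natural map $P\to\Gamma$ contains $\Gamma_0$ and is vertex-transitive, as in Lemma~\ref{lem:conn}, so the map is onto.
By $\mathcal R_0$, it identifies $\langle A_0\rangle\leqslant P$ with $\Gamma_0$.

We now compute in $P$.
Every element of the finite group $\Gamma_0$ is a positive word in $A_0$, so (R1) gives $\Gamma_0A_i\subseteq A_i\Gamma_0$.
The sets $C_i=A_i\Gamma_0$ therefore satisfy $\Gamma_0C_i=C_i$.
Moreover $A_i^{-1}\subseteq C_i$ by (R3), and $C_iC_j\subseteq C_jC_i$ for $i>j$ by (R2).
Hence every $w\in P$ can be written as $w_1\cdots w_n\gamma$, where $\gamma\in\Gamma_0$ and $w_i$ is a positive word in $A_i$, of length $m_i\geq0$.

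Choose such an expression with $\sum m_i$ minimal.
No $w_i$ contains two consecutive letters $aa'$ as in (R3), since their product lies in $\Gamma_0$ and could be moved to the right.
So the images of $x_i$ under the successive prefixes of $w_i$ form a path without backtracking in $\cT_i$.
The other factors of $w$ fix $x_i$, and therefore $d(x_i,wx_i)=m_i$.
If $w$ maps to $1$ in $\Gamma$, then every $m_i$ is zero, and $w=\gamma=1$.
\end{proof}

\end{document}
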